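\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Regular approximation in de Branges--Rovnyak spaces]{Approximation by regular functions in de~Branges--Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
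Functions from the disk algebra are known to be dense in every de Branges--Rovnyak space $\cH(b)$, and in each of its backward-shift-invariant subspaces. We determine exactly which regularity classes $X$ can replace the disk algebra in this theorem: they are those for which the polynomials in the unit ball of the Cauchy dual of $X$ form a bounded subset of the Nevanlinna class. We also give a general criterion for $X$ to meet some model space only in $\{0\}$.

For the disk algebra itself, we construct the approximants. Given $f\in H^2$, an elementary recursion produces continuous functions that converge to $f$ in \emph{every} space $\cH(b)$ containing $f$, whether or not $b$ is extreme. This makes constructive the density theorems of Aleksandrov and of Aleman and Malman, and solves a problem of Limani and Malman about Cauchy transforms.
\end{abstract}


\maketitle

\section{Introduction}\label{S:intro}

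To each function $b$ in the closed unit ball of $H^\infty$ there corresponds a Hilbert space $\cH(b)$ inside the Hardy space $H^2$, called a de Branges--Rovnyak space \cite{dBR66,Sa94}. If $b$ is an inner function $\theta$, then $\cH(b)$ is the model space $K_\theta:=H^2\ominus\theta H^2$. The definition, recalled in \S\ref{S:background}, is indirect, and it is often hard to exhibit any well-behaved members of the space.

When $b$ is a non-extreme point of the unit ball, polynomials are dense in $\cH(b)$. El-Fallah, Fricain, Kellay, Mashreghi and Ransford \cite{EFKMR16} showed that the dilates of $f\in\cH(b)$ may nevertheless diverge, and they constructed polynomial approximants by means of co-analytic Toeplitz operators $T_{\overline h}$. Ransford \cite{Ra26} has since shown that there may be no summability method at all that recovers $f$ from its Taylor series.

When $b$ is extreme, $\cH(b)$ need not contain any non-zero polynomial. Remarkably, the functions of the disk algebra $\cA$ that belong to $\cH(b)$ are still dense. This is due to Aleksandrov \cite{Al81} for model spaces, and to Aleman and Malman for all $\cH(b)$ \cite{AM17} and for all backward-shift-invariant subspaces of these and more general spaces \cite{AM19}. The proofs are by duality, and they leave two basic questions unanswered.

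The first question is how to find the approximants. Limani and Malman gave constructions when the singularities lie on Beurling--Carleson sets \cite{LM23,LM24}, but as far as we know there has been no way to write down even one non-zero continuous function in a general model space. The same difficulty arises with Khrushchev's theorem \cite{Kh78} that every closed subset of the circle of positive measure carries a non-zero function whose Cauchy transform lies in $\cA$. Finding such a function explicitly is posed as an open problem in \cite[\S1]{LM24}.

We solve these problems in \S\ref{S:continuous}. For each $f\in H^2$ we construct outer functions $h$, as close to $1$ as we please, such that $T_{\overline h}f\in\cA$. The method consists of alternately truncating a function and projecting it back into $H^2$. It makes no reference to $b$, so one sequence of approximants serves in all the spaces that contain $f$.

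The second question is how much regularity one can demand of the approximants. Limani and Malman \cite{LM22} showed that $\cA$ may be replaced by any suitable space $X$ whose Cauchy dual $X'$ embeds in $H^p$ for some $p>0$, for instance the space of uniformly convergent Taylor series. It may not be replaced by the Wiener algebra \cite{LM23}, nor by the class of functions with a prescribed modulus of continuity \cite{Ma22}, and further negative results appear in \cite{DS25,Li24b}. Each of these relies on features of the class in question.

In \S\ref{S:regular} we give a necessary and sufficient condition. A regularity class $X$ can replace $\cA$ in the theorem of Aleman and Malman if and only if
\[
\sup\Bigl\{\int_\TT\log^+|q|\,dm:\ q\text{ a polynomial},\ \|q\|_{X'}\le1\Bigr\}<\infty.
\]
No invariance properties of $X$ are assumed, and there is no intermediate behavior. If the condition holds, then there are approximants of the form $T_{\overline h}f$, independent of $b$. If it fails, then there is a non-zero invariant subspace of some $\cH(b)$ that meets $X$ only in $\{0\}$.

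Finally, in \S\ref{S:model} we ask when the failure already occurs in a model space. We prove a general existence theorem for cyclic singular inner functions. It leads to a necessary condition for density in all model spaces that is close to the condition above, and equivalent to it for a natural family of classes $X$.

\section{Background on $\cH(b)$-spaces}\label{S:background}

We write $m$ for normalized Lebesgue measure on the unit circle $\TT$, and $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ for the norm of $L^p=L^p(\TT,m)$ and the inner product of $L^2$. The Taylor coefficients of $f$ are denoted by $\hat f(n)$, and $s_nf:=\sum_{k\le n}\hat f(k)z^k$. Outer functions $h$ are normalized to be positive at the origin, so that $h(0)=\exp\int\log|h|\,dm$.

Let $P_+$ be the orthogonal projection of $L^2$ onto $H^2$, and for $\psi\in L^\infty$ let $T_\psi f:=P_+(\psi f)$. The \emph{backward shift} is $L:=T_{\overline z}$. If $h,k\in H^\infty$ and $v\in L^2$, then
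\[
P_+(\overline hv)=T_{\overline h}P_+v
\quad\text{and}\quad
T_{\overline h}T_{\overline k}=T_{\overline{hk}}.
\]
Also $T_{\overline h}$ maps polynomials to polynomials, without raising the degree.

Given a separable Hilbert space $\cE$, with norm $|\cdot|$, we write $H^2(\cE)$ and $\cA(\cE)$ for the $\cE$-valued versions of $H^2$ and $\cA$. Toeplitz operators act on $H^2(\cE)$ coordinatewise. Two elementary facts will be used repeatedly. First, if $\|h\|_\infty\le1$, then
\begin{equation}\label{E:near1}
\|1-h\|_2^2\le2(1-\Re h(0)).
\end{equation}
Second, if $(h_n)$ is bounded in $H^\infty$ and $h_n\to h$ in $H^2$, then $T_{\overline h_n}f\to T_{\overline h}f$ in $H^2(\cE)$ for each $f\in H^2(\cE)$, by dominated convergence.

\begin{definition}
Let $B=(b_1,b_2,\dots)$ be a finite or infinite sequence of holomorphic functions on the unit disk $\DD$ such that $\sum_i|b_i|^2\le1$. The \emph{de Branges--Rovnyak space} $\cH(B)$ is the Hilbert space with reproducing kernel
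\[
\frac{1-\sum_i\overline{b_i(w)}b_i(z)}{1-\overline wz}\qquad(z,w\in\DD).
\]
If $B$ consists of a single function $b$, then we write $\cH(b)$.
\end{definition}

Equivalently, $\cH(B)$ is the range of $D^{1/2}$, equipped with the range norm, where $D:=I-\sum_iT_{b_i}T_{\overline b_i}$. Such spaces are compared using Douglas's lemma \cite{Do66}: if $J_1,J_2$ are bounded operators between Hilbert spaces, with the same target, and if $J_1J_1^*\le c^2J_2J_2^*$, then the range of $J_1$ is contained in that of $J_2$, and the inclusion has norm at most $c$ for the range norms.

\begin{definition}
A Hilbert space $\cH$, continuously included in $H^2(\cE)$, is \emph{backward-contractive} if $L$ maps $\cH$ into itself with norm at most $1$.
\end{definition}

Since $\|T_{\overline b_i}(zf)\|_2\ge\|T_{\overline b_i}f\|_2$, we have $LDL^*\le D$. Thus every space $\cH(B)$ is backward-contractive, and so are its closed $L$-invariant subspaces. This covers all the spaces treated in \cite{AM19}. For $\cH=\cH(b)$, the next result is \cite[Theorem~5.1]{EFKMR16}.

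\begin{theorem}\label{T:Toeplitz}
Let $\cH$ be backward-contractive and let $f\in\cH$. If $h\in H^\infty$ and $\|h\|_\infty\le1$, then $T_{\overline h}f\in\cH$ and $\|T_{\overline h}f\|_\cH\le\|f\|_\cH$. If $(h_n)$ is a sequence of such functions with $h_n(0)\to1$, then $\|T_{\overline h_n}f-f\|_\cH\to0$.
\end{theorem}

\begin{proof}
If a bounded sequence in $\cH$ converges in $H^2(\cE)$, then it converges weakly in $\cH$ to the same limit. Let $\sigma_N$ be the Fej\'er means of $h$. Each $T_{\overline\sigma_N}$ is a polynomial in $L$, and von Neumann's inequality gives $\|T_{\overline\sigma_N}f\|_\cH\le\|f\|_\cH$. As $T_{\overline\sigma_N}f\to T_{\overline h}f$ in $H^2(\cE)$, the first assertion follows. By \eqref{E:near1}, $T_{\overline h_n}f\to f$ in $H^2(\cE)$, hence weakly in $\cH$, and so
\[
\|T_{\overline h_n}f-f\|_\cH^2\le2\|f\|_\cH^2-2\Re\langle T_{\overline h_n}f,f\rangle_\cH\to0.\qedhere
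\]
\end{proof}

\section{Continuous approximation in $\cH(b)$}\label{S:continuous}

By Theorem~\ref{T:Toeplitz}, to approximate $f$ by continuous functions it is enough to make $T_{\overline h}f$ continuous while keeping $h(0)$ near $1$. The following theorem does this in a quantitative form.

\begin{theorem}\label{T:continuous}
Let $f\in H^2(\cE)$, and let $0=w_0<w_1\le w_2\le\cdots$ be a sequence tending to infinity such that $W:=\sum_nw_n|\hat f(n)|^2<\infty$. Set
\[
p_N(z):=\sum_{n<N}\Bigl(1-\frac{w_n}{w_N}\Bigr)\hat f(n)z^n.
\]
Then there is a scalar outer function $h$, given by an explicit recursion, such that $\|h\|_\infty\le1$, $h(0)\ge e^{-W/2}$ and
\begin{equation}\label{E:rate}
\|T_{\overline h}f-T_{\overline h}p_N\|_\infty\le w_N^{-1/2}\qquad(N\ge1).
\end{equation}
In particular, $T_{\overline h}f\in\cA(\cE)$.
\end{theorem}

The recursion is described in the next lemma. Cutting down a function by an outer multiplier is a classical device. The difficulty here is that the projection $P_+$ undoes the cut. We simply cut again, and observe that the cost of each cut is covered by the resulting drop in the $H^2$-norm.

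\begin{lemma}\label{L:clip}
Let $F\in H^2(\cE)$. Set $F_0:=F$, and for $n\ge0$ define
\begin{equation}\label{E:recursion}
k_n(z):=\exp\Bigl(-\int_\TT\frac{\zeta+z}{\zeta-z}\log^+|F_n(\zeta)|\,dm(\zeta)\Bigr),
\qquad
F_{n+1}:=T_{\overline k_n}F_n.
\end{equation}
Then the product $\prod_{n\ge0}k_n$ converges in $H^2$ to an outer function $h$ such that
\[
\|h\|_\infty\le1,\qquad h(0)\ge\exp(-\|F\|_2^2/2),\qquad\|T_{\overline h}F\|_\infty\le1.
\]
\end{lemma}

\begin{proof}
Let $e_n:=\int(|F_n|^2-1)^+\,dm$. Since $|\overline k_nF_n|=\min\{|F_n|,1\}$ a.e.\ on $\TT$, we have
\[
\|F_{n+1}\|_2^2\le\int\min\{|F_n|^2,1\}\,dm=\|F_n\|_2^2-e_n.
\]
Hence $\sum_ne_n\le\|F\|_2^2$. As $\log^+x\le\frac12(x^2-1)^+$, the function $u:=\sum_n\log^+|F_n|$ satisfies $\int u\,dm\le\|F\|_2^2/2$. Let $h$ be the outer function with $|h|=e^{-u}$ a.e. It satisfies the first two of the required inequalities.

Let $h_n:=k_0\cdots k_{n-1}$. Then $h/h_n$ is the outer function with modulus $\exp(-\sum_{j\ge n}\log^+|F_j|)$. It is bounded by $1$, and its value at the origin tends to $1$. By \eqref{E:near1}, $\|h_n-h\|_2\le\|1-h/h_n\|_2\to0$. Consequently $F_n=T_{\overline h_n}F\to T_{\overline h}F$ in $H^2(\cE)$, and
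\[
\int(|T_{\overline h}F|^2-1)^+\,dm=\lim_{n\to\infty}e_n=0.
\]
This is the third inequality.
\end{proof}

To pass from boundedness to continuity, we apply the lemma to all the tails of the Taylor series at once.

\begin{proof}[Proof of Theorem~\ref{T:continuous}]
Let $d_n:=w_n-w_{n-1}$, and consider the $\ell^2(\cE)$-valued function
\begin{equation}\label{E:tails}
F:=\bigl(\sqrt{d_n}\,(f-s_{n-1}f)\bigr)_{n\ge1}.
\end{equation}
We have $\|F\|_2^2=\sum_{n\ge1}d_n\sum_{k\ge n}|\hat f(k)|^2=W$. Let $h$ be the outer function obtained from $F$ by Lemma~\ref{L:clip}. Then $\|h\|_\infty\le1$, $h(0)\ge e^{-W/2}$, and
\[
\sum_{n\ge1}d_n\bigl|T_{\overline h}(f-s_{n-1}f)\bigr|^2\le1\quad\text{a.e.\ on }\TT.
\]
Comparing Taylor coefficients, we see that
\[
f-p_N=\frac1{w_N}\sum_{n=1}^Nd_n(f-s_{n-1}f).
\]
Since $\sum_{n=1}^Nd_n=w_N$, the Cauchy--Schwarz inequality now gives \eqref{E:rate}. Thus $T_{\overline h}f$ is the uniform limit of the polynomials $T_{\overline h}p_N$.
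\end{proof}

Suitable weights can be read off from $f$ itself. Given $\epsilon>0$, let $h_\epsilon$ be the function just constructed, with
\begin{equation}\label{E:weights}
w_n:=\frac{\epsilon}{\|f-s_{n-1}f\|_2}\qquad(n\ge1).
\end{equation}
(If $f$ is a polynomial, take $h_\epsilon:=1$.) Formulas \eqref{E:weights}, \eqref{E:tails} and \eqref{E:recursion} make up the whole approximation scheme.

\begin{corollary}\label{C:universal}
Let $f\in H^2(\cE)$ and let $g_\epsilon:=T_{\overline h_\epsilon}f$. Then $g_\epsilon\in\cA(\cE)$. For every backward-contractive space $\cH$ containing $f$, we have
\[
g_\epsilon\in\cH,\qquad\|g_\epsilon\|_\cH\le\|f\|_\cH,\qquad\lim_{\epsilon\to0}\|g_\epsilon-f\|_\cH=0.
\]
\end{corollary}

\begin{proof}
We may suppose that $f$ is not a polynomial. With $t_n:=\|f-s_{n-1}f\|_2$, we have
\[
W=\epsilon\sum_{n\ge1}\frac{t_n^2-t_{n+1}^2}{t_n}\le2\epsilon\sum_{n\ge1}(t_n-t_{n+1})\le2\epsilon\|f\|_2.
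\]
So Theorem~\ref{T:continuous} applies, and $h_\epsilon(0)\ge e^{-\epsilon\|f\|_2}$. Now use Theorem~\ref{T:Toeplitz}.
\end{proof}

For example, let $\theta$ be a non-constant inner function and take $f:=L\theta$. Then $g_\epsilon\in K_\theta\cap\cA$, and $g_\epsilon\ne0$ because $T_{\overline h}$ is injective when $h$ is outer.

In \cite{AM19}, the density of $\cA(\cE)\cap\cH$ in $\cH$ is proved for finite-dimensional $\cE$. Corollary~\ref{C:universal} removes this restriction. It also yields the construction asked for in \cite{LM24}.

\begin{corollary}\label{C:Khrushchev}
Let $\psi\in L^2$, and let $h_\epsilon$ be the outer function associated with $f:=P_+\psi$. Then the Cauchy transform of $\overline h_\epsilon\psi$ belongs to $\cA$. In particular, if $E\subset\TT$ and $m(E)>0$, then, taking $\psi:=1_E$ and $\epsilon$ small, we obtain a bounded function carried by $E$ whose Cauchy transform is a non-zero element of $\cA$.
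\end{corollary}

\begin{proof}
The Cauchy transform is $P_+(\overline h_\epsilon\psi)=T_{\overline h_\epsilon}f$. If $\psi=1_E$, then its value at the origin is $\int_E\overline h_\epsilon\,dm$, which tends to $m(E)$ as $\epsilon\to0$.
\end{proof}

This may be compared with a theorem of Wolff \cite{Wo82}, which implies that for each $\psi\in L^\infty$ there is a bounded outer function $h$ such that $P_+(\overline h\psi)$ has vanishing mean oscillation.

\section{Regular approximation in $\cH(b)$}\label{S:regular}

From now on, all functions are scalar-valued. We seek to determine the spaces that can play the role of $\cA$.

\begin{definition}
A \emph{regularity class} is a Banach space $X$, containing the polynomials and continuously included in $H^2$, such that $\|f\|_X\le\liminf_n\|f_n\|_X$ whenever $f,f_n\in X$ and $f_n\to f$ in $H^2$. Its \emph{Cauchy dual norm} is
\[
\|q\|_{X'}:=\sup\{|\langle f,q\rangle|:\ \|f\|_X\le1\}\qquad(q\in H^2).
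\]
\end{definition}

The semicontinuity condition holds whenever the norm is a supremum of seminorms that are continuous on $H^2$. Examples include $\cA$, the space $U$ of uniformly convergent Taylor series with norm $\sup_n\|s_nf\|_\infty$, the Wiener algebra, the H\"older classes and BMOA. The purpose of the condition is to ensure that
\begin{equation}\label{E:norming}
\|f\|_X=\sup\{|\langle f,q\rangle|:\ q\text{ a polynomial},\ \|q\|_{X'}\le1\}\qquad(f\in X).
\end{equation}
Indeed, if $\|f\|_X>1$, then $f$ lies outside the $H^2$-closure of the unit ball of $X$. By the Hahn--Banach theorem, $|\langle f,q\rangle|>\|q\|_{X'}$ for some $q\in H^2$, and this inequality persists for polynomials close to $q$.

Here is the main result of the paper.

\begin{theorem}\label{T:main}
For a regularity class $X$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\sup\{\int\log^+|q|\,dm:\ q\text{ a polynomial},\ \|q\|_{X'}\le1\}<\infty$;
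\item[\rm(ii)] for each $f\in H^2$ and $\epsilon>0$, there exists $h\in H^\infty$ such that $\|h\|_\infty\le1$, $h(0)\ge1-\epsilon$ and $T_{\overline h}f\in X$;
\item[\rm(iii)] $X\cap\cH$ is dense in $\cH$ for every backward-contractive space $\cH\subset H^2$;
\item[\rm(iv)] $X\cap\cM\ne\{0\}$ for every $b$ in the unit ball of $H^\infty$ and every non-zero closed $L$-invariant subspace $\cM$ of $\cH(b)$;
\item[\rm(v)] $X\cap\cH(B)\ne\{0\}$ for every $B=(b_1,b_2)$ such that $\cH(B)\ne\{0\}$.
\end{itemize}
\end{theorem}

The idea of deriving density from a size estimate on the Cauchy dual goes back to Aleksandrov, and outer multipliers are used for this purpose in \cite{AM19,LM22}. What is new is the Toeplitz form (ii), the weakness of the hypothesis (i), and above all its necessity.

We need three lemmas. The first shows that (i) improves itself: a ball that is bounded in the Nevanlinna class is bounded in the Smirnov class.

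\begin{lemma}\label{L:Smirnov}
Suppose that {\rm(i)} holds. For each $\eta>0$, there exists $M>0$ such that $\int\log^+(|q|/M)\,dm\le\eta$ for all polynomials $q$ with $\|q\|_{X'}\le1$.
\end{lemma}

\begin{proof}
Let $C$ be the supremum in (i). If the lemma is false for some $\eta$, then there are polynomials $q_n$ such that $\|q_n\|_{X'}\le1/n$ and $\int\log^+|q_n|\,dm>\eta$. Applying (i) to $nq_n$, we get
\begin{equation}\label{E:measure}
m(|q_n|>t)\le C/\log(nt)\qquad(nt>1),
\end{equation}
so $q_n\to0$ in measure. In particular, the sets $E_n:=\{|q_n|>1\}$ satisfy $m(E_n)\to0$.

Choose a polynomial $Q$ such that $\|Q\|_{X'}<1$ and $\int\log^+|Q|\,dm>C-\eta$. By bounded convergence,
\[
\int_{\TT\setminus E_n}\log^+|Q+q_n|\,dm\to\int\log^+|Q|\,dm.
\]
Also, since $|q_n|\le(1+|Q|)\max\{1,|Q+q_n|\}$,
\[
\int_{E_n}\log^+|Q+q_n|\,dm\ge\eta-m(E_n)\log(1+\|Q\|_\infty).
\]
For large $n$ we therefore have both $\int\log^+|Q+q_n|\,dm>C$ and $\|Q+q_n\|_{X'}\le1$, a contradiction.
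\end{proof}

The second lemma says that, if (i) fails, then a small perturbation of a monomial can have a very large inner factor.

\begin{lemma}\label{L:inner}
Suppose that {\rm(i)} fails, and let $k\ge0$. Then there are polynomials $q_n\ne z^k$ such that $\|q_n\|_{X'}\to0$, and such that the inner factors $\theta_n$ of $z^k-q_n$ satisfy $\lim_n\hat\theta_n(j)=0$ for every $j\ge0$.
\end{lemma}

\begin{proof}
For $n\ge1$, take a polynomial $q$ with $\|q\|_{X'}\le1$ and $\int\log^+|q|\,dm\ge2n$, and set $q_n:=e^{-n}q$. Then $\|q_n\|_{X'}\to0$ and $\int\log^+|q_n|\,dm\ge n$.

For $a\in\CC$, Jensen's formula gives $\int_\TT\log|1-\alpha a|\,dm(\alpha)=\log^+|a|$. Since $\log^+|1-\alpha a|\le\log2+\log^+|a|$, it follows that
\[
\int_\TT\log^-|1-\alpha a|\,dm(\alpha)\le\log2.
\]
Put $a=\overline\zeta^kq_n(\zeta)$ and integrate over $\zeta\in\TT$. By Fubini's theorem, after multiplying $q_n$ by a suitable unimodular constant, the polynomial $Q_n:=z^k-q_n$ satisfies
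\[
\int\log^-|Q_n|\,dm\le\log2,
\qquad
\int\log^+|Q_n|\,dm\ge n-\log2.
\]
Let $O_n$ be its outer factor. The usual bounds on the Poisson kernel give
\[
\log|O_n(z)|\ge\tfrac13(n-\log2)-3\log2\qquad(|z|\le\tfrac12).
\]
Hence each Taylor coefficient of $1/O_n$ tends to zero. Each Taylor coefficient of $Q_n$ stays bounded, because $|\hat q_n(j)|\le\|z^j\|_X\|q_n\|_{X'}$. As $\theta_n=Q_n/O_n$, the result follows.
\end{proof}

The third lemma combines these perturbations into a single obstruction.

\begin{lemma}\label{L:generic}
Suppose that {\rm(i)} fails. Then there exists $\psi\in L^\infty$ such that $0<|\psi|\le1/2$ a.e., $\int\log|\psi|\,dm=-\infty$, and
\[
X\cap\{P_+(\psi\overline h):\ h\in H^2\}=\{0\}.
\]
\end{lemma}

\begin{proof}
The set $\Omega:=\{\psi\in L^\infty:\|\psi\|_\infty\le1/2\}$ is complete in the metric of $L^2$. The set $\Omega_0$ of non-zero trigonometric polynomials with $\|\psi\|_\infty<1/2$ is dense in $\Omega$.

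For $k\ge0$ and $N\ge1$, let $U_{k,N}$ be the set of $\psi\in\Omega$ for which there is a polynomial $q$ satisfying
\begin{equation}\label{E:UkN}
\|q\|_{X'}<1/N
\quad\text{and}\quad
\bigl\|P_+\bigl(\psi\,\overline{(z^k-q)}\bigr)\bigr\|_2<1/N.
\end{equation}
This set is open, and we claim that it is dense. Let $\psi\in\Omega_0$ have degree $d$, let $q_n,\theta_n$ be as in Lemma~\ref{L:inner}, and write $z^k-q_n=\theta_nO_n$. We have
\[
P_+(\overline\theta_n\psi)=\sum_{l=0}^d\Bigl(\sum_{j=l}^d\hat\psi(j)\overline{\hat\theta_n(j-l)}\Bigr)z^l,
\]
which tends to zero uniformly. So the functions $\psi_n:=\psi-\theta_nP_+(\overline\theta_n\psi)$ tend uniformly to $\psi$, and they lie in $\Omega$ for large $n$. By construction $P_+(\overline\theta_n\psi_n)=0$, whence
\[
P_+\bigl(\psi_n\overline{(z^k-q_n)}\bigr)=T_{\overline O_n}P_+(\overline\theta_n\psi_n)=0.
\]
Thus $\psi_n\in U_{k,N}$ for large $n$, proving the claim.

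Next, let $V_N$ be the set of $\psi\in\Omega$ such that $m(\psi=0)<1/N$ and $\int\log|\psi|\,dm<-N$. These two quantities are upper semicontinuous in $\psi$, being the decreasing limits as $j\to\infty$ of $\int(1-j|\psi|)^+\,dm$ and $\int\log(|\psi|+1/j)\,dm$. So $V_N$ is open. It is also dense, as one sees by redefining an element of $\Omega_0$ to be a very small positive constant on a short arc.

By Baire's theorem, some $\psi$ belongs to all the sets $U_{k,N}$ and $V_N$. It clearly has the first two properties. Suppose that $h\in H^2$ and that $g:=P_+(\psi\overline h)$ belongs to $X$. For every polynomial $Q$,
\[
\langle g,Q\rangle=\int\psi\,\overline h\,\overline Q\,dm=\langle P_+(\psi\overline Q),h\rangle.
\]
Taking $q$ as in \eqref{E:UkN}, we obtain
\[
|\hat g(k)|\le|\langle g,z^k-q\rangle|+|\langle g,q\rangle|\le(\|h\|_2+\|g\|_X)/N.
\]
As $k$ and $N$ are arbitrary, $g=0$.
\end{proof}

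We shall also use the minimax theorem in the following form \cite{Fa53}. Let $\cC$ be a compact convex set in a Hausdorff topological vector space, let $\cQ$ be a convex set, and let $\Phi$ be a real function on $\cC\times\cQ$, affine in each variable and continuous in the first. Then $\min_\cC\sup_\cQ\Phi=\sup_\cQ\min_\cC\Phi$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:Toeplitz} shows that (ii) implies (iii), and (iii) obviously implies (iv) and (v). It remains to show that (i) implies (ii), and that (iv) and (v) both fail if (i) does.

Suppose that (i) holds, and let $f\in H^2$ and $\epsilon>0$. For $j\ge1$, let $M_j$ be the constant given by Lemma~\ref{L:Smirnov} for $\eta=2^{-j}\epsilon$. Cutting the Taylor series of $f$ into sufficiently long blocks, we can write $f=\sum_{j\ge0}f_j$ in $H^2$, where the $f_j$ are polynomials and $\|f_j\|_2\le2^{-j}/M_j$ for $j\ge1$.

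Let $\cC$ be the set of $h\in H^\infty$ such that $\|h\|_\infty\le1$ and $h(0)\in[1-\epsilon,1]$. It is convex and weak*-compact. Let $\cQ$ be the convex set of finitely supported sequences $\mathbf q=(q_j)_{j\ge1}$ of polynomials with $\|q_j\|_{X'}\le1$. Define
\[
\Phi(h,\mathbf q):=\Re\sum_{j\ge1}\langle T_{\overline h}f_j,q_j\rangle=\Re\sum_{j\ge1}\langle f_j,hq_j\rangle.
\]
Given $\mathbf q\in\cQ$, let $h$ be the outer function with
\[
\log|h|=-\sum_{j\ge1}\log^+(|q_j|/M_j)\quad\text{a.e.}
\]
Then $h(0)\ge e^{-\epsilon}$, so $h\in\cC$. Also $|hq_j|\le M_j$, so $\Phi(h,\mathbf q)\le\sum_{j\ge1}M_j\|f_j\|_2\le1$. By the minimax theorem, there is a single $h\in\cC$ such that $\Phi(h,\mathbf q)\le1$ for all $\mathbf q\in\cQ$. Each $T_{\overline h}f_j$ is a polynomial, so by \eqref{E:norming} this says that
\[
\sum_{j\ge1}\|T_{\overline h}f_j\|_X\le1.
\]
Therefore $\sum_{j\ge0}T_{\overline h}f_j$ converges in $X$. Its sum is $T_{\overline h}f$, and (ii) is proved.

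Now suppose that (i) fails, and let $\psi$ be as in Lemma~\ref{L:generic}. Define $J:L^2\to H^2$ by $Jv:=P_+(\psi v)$. This operator is injective. Indeed, if $Jv=0$, then $\overline{\psi v}\in H^2$ and $\int\log|\psi v|\,dm=-\infty$, so $\psi v=0$ and hence $v=0$.

Let $b$ be the outer function with $|b|^2=1-|\psi|^2$ a.e. Then $3/4\le|b|^2\le1$. For $f\in H^2$, we have $\|T_{\overline b}f\|_2\le\|bf\|_2$, and also
\[
0\le\|T_{\overline b}f-f/b\|_2^2=\|T_{\overline b}f\|_2^2-2\|f\|_2^2+\|f/b\|_2^2.
\]
Together, these give
\[
\|\psi f\|_2^2\le\|f\|_2^2-\|T_{\overline b}f\|_2^2\le\|f/b\|_2^2-\|f\|_2^2\le\tfrac43\|\psi f\|_2^2.
\]
As $J^*f=\overline\psi f$, this means that $JJ^*\le I-T_bT_{\overline b}\le\frac43JJ^*$. By Douglas's lemma, $J$ is an isomorphism of $L^2$ onto $\cH(b)$. Hence
\[
\cM:=\{J\overline h:\ h\in H^2\}
\]
is a non-zero closed subspace of $\cH(b)$. It is $L$-invariant because $LJv=J(\overline zv)$, and $X\cap\cM=\{0\}$ by the choice of $\psi$. Thus (iv) fails.

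To see that (v) fails too, we give $\cM$ the Hilbert space norm
\[
\|g\|_\cM^2:=\|g\|_2^2+\|h\|_2^2\qquad(g=J\overline h),
\]
and identify its reproducing kernel $\kappa_w$. The map $Vg:=(Lg,g(0))$ is an isometry of $\cM$ into $\cM\oplus\CC$. On $\cM$, the operator $L$ corresponds to $h\mapsto zh$, so it is injective and its range has codimension one. The range of $V$ is therefore the graph of a linear functional on $L\cM$, and it has codimension two in $\cM\oplus\CC$. Let $e_1,e_2$ be an orthonormal basis of its orthogonal complement.

For $w\in\DD$, put $v_w:=(\overline w\kappa_w,1)$. In the rest of the proof, inner products are taken in $\cM\oplus\CC$. We have $\langle Vg,v_w\rangle=w(Lg)(w)+g(0)=g(w)$, so $V^*v_w=\kappa_w$. The functions $b_i(z):=\langle e_i,v_z\rangle$ are holomorphic on $\DD$, and
\begin{align*}
1+\overline wz\,\kappa_w(z)=\langle v_w,v_z\rangle
&=\langle VV^*v_w,v_z\rangle+\sum_{i=1}^2\langle v_w,e_i\rangle\langle e_i,v_z\rangle\\
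&=\kappa_w(z)+\sum_{i=1}^2\overline{b_i(w)}b_i(z).
\end{align*}
Taking $z=w$ shows that $|b_1|^2+|b_2|^2\le1$. Solving for $\kappa_w(z)$, we find that $\cM=\cH(B)$ with $B=(b_1,b_2)$. Thus (v) fails.
\end{proof}

For example, Vinogradov \cite{Vi76} proved that the Cauchy dual of $U$ embeds continuously in $H^p$ for $0<p<1$. So $U$ satisfies (i), and we obtain the following strengthening of the density theorem of \cite{LM22}.

\begin{corollary}
For each $f\in H^2$, there is a sequence of functions with uniformly convergent Taylor series that converges to $f$ in every backward-contractive space containing $f$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{T:main}\,(ii) with Theorem~\ref{T:Toeplitz}.
\end{proof}

We say that $X$ is \emph{rotation-invariant} if the maps $f(z)\mapsto f(\zeta z)$, $\zeta\in\TT$, are isometries of $X$. In this case, the density theorem turns out to be equivalent to the analogue for $X$ of Kolmogorov's weak-type inequality. In particular, an $H^p$-estimate of the kind assumed in \cite{LM22} is forced. The averaging argument that we use is due to Stein \cite{St61}.

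\begin{corollary}\label{C:weak}
If $X$ is a rotation-invariant regularity class, then conditions {\rm(i)--(v)} are also equivalent to each of the following:
\begin{itemize}
\item[\rm(vi)] every sequence of polynomials with $\|q_n\|_{X'}\to0$ tends to zero in measure on $\TT$;
\item[\rm(vii)] there is a constant $C$ such that $m(|q|>t)\le C\|q\|_{X'}/t$ for all polynomials $q$ and all $t>0$.
\end{itemize}
\end{corollary}

\begin{proof}
That (i) implies (vi) follows as in \eqref{E:measure}. That (vii) implies (i) follows from the formula $\int\log^+|q|\,dm=\int_1^\infty m(|q|>t)\,dt/t$.

Suppose that (vi) holds. Then there exists $\lambda$ such that $m(|Q|>\lambda)\le1/4$ for all polynomials $Q$ with $\|Q\|_{X'}\le1$. Let $\|q\|_{X'}\le1$, suppose that $\eta:=m(|q|>t)>0$, and choose an integer $N$ with $1/\eta\le N\le2/\eta$. Set
\[
Q(z):=\frac1N\sum_{i=1}^N\epsilon_i\,q(\zeta_iz),
\]
where the signs $\epsilon_i$ and the points $\zeta_i\in\TT$ are independent and uniformly distributed. Then $\|Q\|_{X'}\le1$. For fixed $z\in\TT$, some $|q(\zeta_iz)|$ exceeds $t$ with probability $1-(1-\eta)^N>1/2$. When this happens, $|Q(z)|>t/N$ for at least half of the choices of signs. So some $Q$ satisfies $m(|Q|>t/N)>1/4$. It follows that $t/N\le\lambda$, whence $\eta\le2\lambda/t$.
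\end{proof}

\section{Failure of approximation in $K_\theta$}\label{S:model}

The counterexamples furnished by Theorem~\ref{T:main} are not model spaces. To obtain model spaces, we need singular inner functions that are cyclic for the Cauchy dual norm. The following theorem provides them in considerable generality.

\begin{theorem}\label{T:cyclic}
Let $\|\cdot\|_Y$ be a seminorm on $H^\infty$ such that, for some constant $C$,
\[
\|g\|_Y\le C\|g\|_\infty\quad\text{and}\quad\|zg\|_Y\le C\|g\|_Y\qquad(g\in H^\infty).
\]
Suppose that there exist $r>2$ and polynomials $q_n$ such that
\begin{equation}\label{E:flat}
\|q_n\|_2=1,\qquad\sup_n\|q_n\|_r<\infty,\qquad\|q_n\|_Y\to0.
\end{equation}
Then there exist a non-constant singular inner function $\theta$ and polynomials $p_n$ such that $\|\theta p_n-1\|_Y\to0$.
\end{theorem}

The hypothesis is usually easy to check. For radially weighted Bergman spaces and growth spaces, as in \cite{Ma22}, one can take $q_n:=z^n$. The polynomials $q_n:=n^{-1/2}\sum_{j=1}^nz^{2^j}$ satisfy $\|q_n\|_4^4\le2$, and they tend to zero in the Bloch norm and in the $\ell^p$-norm of the coefficients for $p>2$. So the theorem contains the existence of (weak*) cyclic singular inner functions in these spaces, proved in \cite{AFS91} and \cite{DS25} by means of specially constructed measures.

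The main step is a lemma on simultaneous approximation. For results of this type in particular spaces, see \cite{CEZ26,Kh78,Li24a}.

\begin{lemma}\label{L:SA}
Under the hypotheses of Theorem~\ref{T:cyclic}, there is a compact set $E\subset\TT$ of positive measure with the following property: for each $\delta>0$, there is a polynomial $F$ such that $\|F-1\|_Y<\delta$ and $|F|<\delta$ on $E$.
\end{lemma}

\begin{proof}
We may assume that $r\le3$. Passing to a subsequence, we may also assume that $|q_n|^2\to\omega$ weakly in $L^{r/2}$. Then $\omega\ge0$ and $\int\omega\,dm=1$.

For $a\in\CC$, let $\chi(a):=\log(1+\log(1+|a|^2))$. This function is smooth and non-negative, it increases to infinity with $|a|$, and its derivatives of orders two and three are bounded. Writing $x:=|a|^2$, we have
\[
\Delta\chi(a)=\frac{4\,(1+\log(1+x)-x)}{(1+x)^2(1+\log(1+x))^2},
\]
which is negative for $|a|\ge2$. The remainder in the second-order Taylor expansion of $\chi(a+v)$ is $O(\min\{|v|^2,|v|^3\})$, uniformly in $a$. Hence there is a constant $C_1$ such that
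\begin{equation}\label{E:Taylor}
\int_\TT\chi(a+\alpha v)\,dm(\alpha)\le\chi(a)+\tfrac14\Delta\chi(a)|v|^2+C_1|v|^r\qquad(a,v\in\CC).
\end{equation}

Fix $\epsilon>0$. Let $\cU$ be the set of polynomials $G$ such that $\|\epsilon G-1\|_Y<\epsilon$, and let
\[
\mu:=\inf_{G\in\cU}\int\chi(G)\,dm.
\]
Let $G\in\cU$, let $t>0$, and let $\rho$ be a polynomial with $\|\rho\|_\infty\le1$. Since $\|\rho q_n\|_Y\to0$, for large $n$ we have $G+\alpha t\rho q_n\in\cU$ for all $\alpha\in\TT$. Averaging over $\alpha$, using \eqref{E:Taylor} and letting $n\to\infty$, we obtain
\[
\mu\le\int\chi(G)\,dm+\frac{t^2}4\int(\Delta\chi)(G)\,|\rho|^2\omega\,dm+C_2t^r,
\]
where $C_2:=C_1\sup_n\|q_n\|_r^r$. By the Fej\'er--Riesz theorem, we may take $|\rho|^2$ to be any Fej\'er mean of the indicator function of $\{(\Delta\chi)(G)<0\}$. These means converge boundedly a.e., so
\[
\frac{t^2}4\int(\Delta\chi)^-(G)\,\omega\,dm\le\int\chi(G)\,dm-\mu+C_2t^r.
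\]
Apply this to a minimizing sequence $(G_j)$ in $\cU$. Letting $j\to\infty$ and then $t\to0$, and recalling that $r>2$, we find that $\int(\Delta\chi)^-(G_j)\,\omega\,dm\to0$. Therefore, for each $R>2$,
\[
\int_{\{2\le|G_j|\le R\}}\omega\,dm\to0.
\]
On the other hand, $\limsup_jm(|G_j|>R)\le\mu/\chi(R)$, which tends to zero as $R\to\infty$. It follows that $\int_{\{|G_j|\ge2\}}\omega\,dm\to0$.

Taking $F_\epsilon:=\epsilon G_j$ with $j$ large, we have a polynomial such that
\[
\|F_\epsilon-1\|_Y<\epsilon
\quad\text{and}\quad
\int_{\{|F_\epsilon|>2\epsilon\}}\omega\,dm<\epsilon.
\]
Let $E$ be the intersection of the sets $\{\zeta\in\TT:|F_\epsilon(\zeta)|\le2\epsilon\}$ for $\epsilon=\frac14,\frac18,\dots$. Then $E$ is compact and $\int_E\omega\,dm\ge1/2$, so $E$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cyclic}]
Let $E$ be as in Lemma~\ref{L:SA}. Shrinking it if necessary, we may assume that it is the closed support of $1_E\,dm$. Let $\cP$ be the set of Borel probability measures on $E$, a compact metrizable space in the weak* topology. The finitely supported measures are dense in $\cP$, and so are the measures $u\,dm$ with $u$ bounded. For $\nu\in\cP$, put
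\[
S_\nu(z):=\exp\Bigl(-\int_E\frac{\zeta+z}{\zeta-z}\,d\nu(\zeta)\Bigr).
\]
For $n\ge1$, let $\cP_n$ be the set of $\nu\in\cP$ such that $\|S_\nu p-1\|_Y<1/n$ for some polynomial $p$.

We claim that each $\nu_0=u\,dm\in\cP$ with $u$ bounded is an interior point of $\cP_n$. Let $R:=e^{\|u\|_\infty}$, so that $\|1/S_{\nu_0}\|_\infty\le R$. Choose $\delta>0$ with $\delta+C(R+1)\delta<1/n$, and let $F$ be given by Lemma~\ref{L:SA}. The compact set $E':=\{\zeta\in\TT:|F(\zeta)|\ge\delta\}$ is disjoint from $E$, so $1/S_{\nu_0}$ extends holomorphically across $E'$, and its Fej\'er means converge to it uniformly there. Hence there is a polynomial $\rho$ with $\|\rho\|_\infty\le R$ such that
\begin{equation}\label{E:offE}
|F|\,|\rho S_\nu-1|<\delta\quad\text{on }E'
\end{equation}
when $\nu=\nu_0$. The map $\nu\mapsto S_\nu|_{E'}$ is continuous from $\cP$ into $C(E')$, so \eqref{E:offE} holds for all $\nu$ near $\nu_0$. Almost everywhere on $\TT\setminus E'$, the left-hand side of \eqref{E:offE} is at most $(R+1)\delta$. Thus, for $\nu$ near $\nu_0$,
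\[
\|S_\nu\rho F-1\|_Y\le C\|S_\nu\rho F-F\|_\infty+\|F-1\|_Y\le C(R+1)\delta+\delta<1/n.
\]
This proves the claim, and shows that $\cP_n$ contains a dense open set.

Let $\cP_n'$ be the set of $\nu\in\cP$ such that $\nu(O)>1-1/n$ for some open set $O\subset\TT$ with $m(O)<1/n$. It is open, and it is dense because it contains the finitely supported measures. By Baire's theorem, some $\nu$ lies in all the sets $\cP_n$ and $\cP_n'$. This measure is singular, and $\theta:=S_\nu$ is the function sought.
\end{proof}

We now return to regularity classes.

\begin{corollary}\label{C:necessary}
Let $X$ be a regularity class with $LX\subset X$, and suppose that $X\cap K_\theta\ne\{0\}$ for every non-constant singular inner function $\theta$. Let $r>2$. Then every sequence of polynomials that is bounded in $H^r$ and satisfies $\|q_n\|_{X'}\to0$ tends to zero in measure on $\TT$.
\end{corollary}

\begin{proof}
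By the closed graph theorem, $L$ is bounded on $X$, so $\|zg\|_{X'}\le C\|g\|_{X'}$ for $g\in H^2$. If the conclusion fails, then a subsequence of $(q_n/\|q_n\|_2)$ satisfies \eqref{E:flat} with $Y=X'$. Let $\theta$ and $p_n$ be given by Theorem~\ref{T:cyclic}. For $f\in X\cap K_\theta$ and $k\ge0$, we have
\[
|\hat f(k)|=|\langle f,z^k(1-\theta p_n)\rangle|\le C^k\|f\|_X\|1-\theta p_n\|_{X'}\to0.
\]
Thus $X\cap K_\theta=\{0\}$, contrary to hypothesis.
\end{proof}

For rotation-invariant classes, this necessary condition differs from the sufficient condition (vi) only by the bound in $H^r$. We do not claim that model spaces alone always detect the failure of (i). They do so for the classes on which the operators $T_{\overline h}$ act, and among these no improvement of Aleksandrov's theorem is possible.

\begin{corollary}
Let $X$ be a rotation-invariant regularity class such that $T_{\overline h}X\subset X$ for all $h\in H^\infty$. Then the following are equivalent:
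\begin{itemize}
\item[\rm(a)] $X\cap K_\theta\ne\{0\}$ for every non-constant singular inner function $\theta$;
\item[\rm(b)] $\cA\subset X$;
\item[\rm(c)] $X$ satisfies the conditions of Theorem~\ref{T:main}.
\end{itemize}
\end{corollary}

\begin{proof}
Corollary~\ref{C:universal} shows that (b) implies (c), and clearly (c) implies (a). Suppose that (a) holds. If $f\in X$, then $\hat f(n)z^n$ is the $H^2$-limit, as $N\to\infty$, of the averages of $\overline\zeta^nf(\zeta z)$ over the $N$-th roots of unity $\zeta$. So $|\hat f(n)|\,\|z^n\|_X\le\|f\|_X$, in other words $\|z^n\|_{X'}\le1/\|z^n\|_X$. By Corollary~\ref{C:necessary}, it follows that $\sup_n\|z^n\|_X<\infty$.

The closed graph theorem and the uniform boundedness principle give a constant $C$ such that $\|T_{\overline h}f\|_X\le C\|h\|_\infty\|f\|_X$. If $p$ is a polynomial of degree $n$, then $p=T_{\overline h}z^n$, where $h$ is the polynomial equal to $z^n\overline p$ on $\TT$. Hence $\|p\|_X\le C\|p\|_\infty\sup_n\|z^n\|_X$, and (b) follows.
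\end{proof}

\end{document}
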